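# Which Functions of the Demand Are Prices of Anarchy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Research on the price of anarchy as a function of the traffic demand has produced asymptotic results, regularity properties and counterexamples, but no description of the curves that can occur. We give such a description. We first prove that routing networks are universal: every nonatomic congestion game with $k$ commodities is simulated, to any accuracy and at all demands at once, by an acyclic network with $k$ origin-destination pairs and rescaled copies of the same costs. One pair suffices when demands grow proportionally. We deduce that, for polynomial costs of degree at most $d$, the limits of price-of-anarchy curves are parametrized by convex sets in dimension $d+1$. For BPR costs they are characterized by one convexity and one concavity condition. For affine costs we solve the problem exactly. A function is the equilibrium cost of a single origin-destination network if and only if it is nonnegative, continuous, nondecreasing and piecewise affine, its running average is concave, and certain plateaus have a rational ratio of endpoints. This determines all price-of-anarchy curves of affine networks.

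## 1. Introduction

In a nonatomic routing game, a continuum of drivers choose shortest paths in a network whose delays increase with traffic. The price of anarchy (PoA) divides the total delay at the resulting Wardrop equilibrium by the least possible total delay. Its worst case is well understood. It equals $4/3$ for affine costs (Roughgarden and Tardos, 2002), and for standard classes of costs it is determined by networks of parallel links (Roughgarden, 2003).

A worst-case bound concerns one demand level, whereas a road network is used at many. Computations on city networks show that the PoA rises and falls repeatedly as the demand grows (Youn et al., 2008; O'Hare et al., 2016). Cominetti, Dose and Scarsini (2024a) set out to explain the shape of these oscillations. For one origin-destination (OD) pair and affine costs, they proved that the equilibrium cost is piecewise affine and that the PoA has no interior peak between consecutive breakpoints.

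These are necessary conditions. They leave open whether there are further laws, how the behavior at different demands is linked, and what replaces them for nonlinear costs. We address these questions by determining which curves occur.

### 1.1. Our contribution

Let $\lambda(\mu)$ be the equilibrium cost at demand $\mu$, and let $V(\mu)=\int_0^\mu\lambda$.

*Networks are universal* (Theorem 3.1). Given arbitrary strategy sets for $k$ commodities, we build an acyclic network with $k$ OD pairs that reproduces the equilibrium and optimal costs of the game to any accuracy. All paths of the network are allowed, and the graph does not depend on the cost functions. For polynomial costs the relative error is uniform over all demands. Thus a PoA curve obtained by scaling up the demand of any congestion game can be approximated with a single OD pair.

*Polynomial costs* (Theorem 4.1). For a given set $J$ of exponents, the limits of PoA curves are given by an explicit formula in terms of an arbitrary closed convex set $K\subset\mathbb R_+^J\setminus\{0\}$. The values that the PoA can approach jointly at $n$ demands are described by a finite system of polynomial inequalities. For Bureau of Public Roads (BPR) costs $b_e+a_ex^d$, the only laws that survive in the limit are that $V$ is convex and that $V(\mu)/\mu$ is concave in $\mu^d$.

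*Affine costs* (Theorem 5.1). Here we characterize the equilibrium costs of finite networks with no approximation. The sign conditions found by Cominetti et al. (2024a) turn out to be sufficient, apart from one arithmetic obstruction. For example, given $M>1$, the function

$$\lambda_M(\mu)=\begin{cases}\mu,&0\le\mu\le1,\\ 1,&1\le\mu\le M,\\ 1+(\mu-M)/M^2,&\mu\ge M\end{cases}\tag{1.1}$$

is the equilibrium cost of a single-OD network with real affine costs if and only if $M$ is rational. We also show that every affine congestion game with rational demand shares has exactly the PoA curve of a single-OD network, and we find all possible sets of demands at which the PoA equals $1$.

The networks we construct are large, and exact realization is proved only for affine costs.

### 1.2. Related work

Efficiency in light and heavy traffic was established by Colini-Baldeschi et al. (2020) and Wu et al. (2021). For intermediate demands, Klimm and Warode (2022) gave parametric algorithms and showed with nested Braess networks that there can be exponentially many breakpoints. Verbree and Cherukuri (2023) related increases in the slope of $\lambda$ to Braess's paradox. Cominetti et al. (2024b) compared the one-sided derivatives of the PoA at breakpoints, and Wang et al. (2026) studied its regularity as a function of the demand vector. For nonlinear costs, Dose (2026) studied the demands at which two-link polynomial networks are efficient. D'Ambrosio (2026) showed that the affine shape theorem fails for quartic BPR costs. None of these works gives sufficient conditions for a curve to occur.

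Cominetti et al. (2024c) observed that every congestion game is equivalent to a routing game in which only prescribed paths are allowed, and asked whether this restriction can be removed. Theorem 3.1 gives a positive answer at the level of equilibrium and optimal costs, up to an arbitrarily small error. It does not put strategies and paths in bijection. Milchtaich (2013) proved exact representation theorems for games with finitely many players.

Several of our tools have classical sources. Section 3 averages over a box with negligible boundary, in the manner of Følner (1955). The networks of Lemma 5.2 generalize the Wheatstone network and are related to the Braess graphs of Roughgarden (2006). Nesting them follows the idea of Klimm and Warode (2022). The arithmetic obstruction uses the argument behind Dehn's (1903) theorem on tiling a rectangle by squares, whose link with electrical networks is due to Brooks et al. (1940). In circuit theory, piecewise linear characteristics have been synthesized with active elements (Chua and Wong, 1978), which routing games lack.

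### 1.3. Organization of the paper

Section 2 fixes the model. Section 3 proves the universality theorem. Sections 4 and 5 treat polynomial and affine costs. Section 6 contains examples that delimit the results.

## 2. The nonatomic congestion model

A *congestion game* has a finite set $\mathcal E$ of resources, each with a continuous nondecreasing cost $c_e:\mathbb R_+\to\mathbb R_+$, and commodities $h=1,\dots,k$. Commodity $h$ has a finite nonempty set $S_h\subset\mathbb R_+^{\mathcal E}$ of strategies. Usually strategies are $0/1$ vectors. Like Roughgarden and Tardos (2004), we allow general consumption rates. The game is *rational* if all strategies have rational entries. No rationality is ever required of the costs.

A flow for the demand $\mu\in\mathbb R_+^k$ is a family $f_{h,s}\ge0$ with $\sum_{s\in S_h}f_{h,s}=\mu_h$. Its load is $x=\sum_{h,s}f_{h,s}\,s$, so the feasible loads form the set

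$$X_\mu=\sum_h\mu_h\operatorname{conv}S_h .$$

The cost of a strategy $s$ is $\langle s,c(x)\rangle$, where $c(x)=(c_e(x_e))_{e\in\mathcal E}$.

In a *routing game* the resources are the edges of a directed multigraph, and $S_h$ consists of all simple paths from an origin $O_h$ to a destination $D_h$. The word *network*, without qualification, means a routing game with one OD pair.

Suppose that demands grow proportionally, with $\mu_h=d_h\mu$ for a scalar $\mu$. The feasible loads are then those of the one-commodity game with strategies $\sum_hd_hs_h$, where $s_h\in S_h$. All results on one-commodity games therefore cover this case.

### 2.1. Wardrop equilibrium

A flow is an equilibrium if each commodity uses only its cheapest strategies. We denote their cost by $\lambda_h$. By Beckmann et al. (1956), equilibria are the minimizers in

$$V(\mu)=\min_{x\in X_\mu}\sum_eC_e(x_e),\qquad C_e(u)=\int_0^uc_e .$$

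If $x$ is an equilibrium load at $\mu$ and $x'\in X_{\mu'}$, then

$$\langle c(x),x\rangle=\langle\lambda,\mu\rangle,\qquad\langle c(x),x'\rangle\ge\langle\lambda,\mu'\rangle.\tag{2.1}$$

It is known that $V$ is convex and $C^1$ on $(0,\infty)^k$, with $\nabla V=\lambda$ (Cominetti et al., 2024a; Wang et al., 2026). The following argument covers our setting. By (2.1) and the convexity of $C_e$, we have $V(\mu')\ge V(\mu)+\langle\lambda,\mu'-\mu\rangle$. Rescaling the equilibrium flow of each commodity gives a differentiable majorant of $V$ that touches it at $\mu$. Hence $V$ is convex and differentiable, and therefore $C^1$.

We will use the following fact (Rockafellar, 1970, Theorems 10.8 and 25.7).

**(C)** If finite convex functions on an open convex set converge pointwise to a finite function, they converge locally uniformly. If they and their limit are differentiable, so do their gradients.

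### 2.2. Social optimum and price of anarchy

The equilibrium social cost, the optimal social cost and the price of anarchy are

$$\mathrm{SC}^*(\mu)=\langle\mu,\lambda(\mu)\rangle,\qquad\widetilde V(\mu)=\min_{x\in X_\mu}\sum_ex_ec_e(x_e),\qquad\mathrm{PoA}(\mu)=\frac{\mathrm{SC}^*(\mu)}{\widetilde V(\mu)}.$$

Whenever we speak of the PoA, we assume $\widetilde V>0$.

For BPR costs $c_e(x)=b_e+a_ex^d$ with $a_e,b_e\ge0$, put $\sigma=(d+1)^{1/d}$. Then $xc_e(x)=C_e(\sigma x)/\sigma$. This gives the known scaling law (Roughgarden and Tardos, 2002; O'Hare et al., 2016), which for one commodity reads

$$\widetilde V(\mu)=\frac{V(\sigma\mu)}{\sigma},\qquad\mathrm{PoA}(\mu)=\frac{\sigma\mu V'(\mu)}{V(\sigma\mu)}.\tag{2.2}$$

Affine costs correspond to $d=1$ and $\sigma=2$.

## 3. Universality of routing networks

Giving each strategy its own path would lose the sharing of resources. Letting paths share edges creates unwanted paths that mix several strategies. We resolve this conflict by making many copies of each resource. The position of a driver in a grid records which resources she has paid for. She can advance only by trading in a complete strategy, and her starting position saves her only a bounded amount.

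**Theorem 3.1.** *Let $S_1,\dots,S_k$ be rational strategy sets and let $\varepsilon\in(0,1)$. There exist an acyclic graph $G$ with $k$ OD pairs, a labelling of some of its edges by resources, and constants $\kappa_1,\kappa_2>0$ with the following property. For any costs $(c_e)$, give each edge labelled $e$ the cost $x\mapsto\kappa_1c_e(\kappa_2x)$, and give the other edges cost $0$. The resulting routing game satisfies*

$$V((1-\varepsilon)\mu)\le V_G(\mu)\le V(\mu)\qquad\text{for all }\mu\in\mathbb R_+^k.\tag{3.1}$$

*If the functions $xc_e(x)$ are convex, the same inequalities hold for $\widetilde V$ and $\widetilde V_G$.*

*Proof.* Multiplying all strategies by a common denominator only changes the unit of demand, and this change can be absorbed in $\kappa_1,\kappa_2$. So assume that the strategies are integer vectors with entries at most $\Delta$. Let $m=|\mathcal E|$. Choose an integer $N$, and then an integer $L>mN$, so that

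$$\gamma:=(1+\Delta/N)^m\qquad\text{satisfies}\qquad\frac{1-mN/L}{\gamma}\ge1-\varepsilon.$$

*The graph.* Let $Z=\{0,\dots,N-1\}^{\mathcal E}$ and $Z^+=\{0,\dots,N+\Delta-1\}^{\mathcal E}$. The vertices are the terminals $O_h,D_h$ and the pairs $(t,z)$ with $t\in\{1,\dots,L\}^k$ and $z\in Z^+$. We call $t$ the *station* and $z$ the *position*. Writing $\mathbf 1_e$ and $\mathbf 1_h$ for unit vectors, we introduce three kinds of edges.

- *Grid edges* go from $(t,z)$ to $(t,z+\mathbf 1_e)$ and have label $e$.
- For each $s\in S_h$ and $z\in Z$, an *$h$-transfer* leaves $(t,z+s)$. It goes to $(t+\mathbf 1_h,z)$ if $t_h<L$, and to $D_h$ if $t_h=L$.
- *Entry edges* go from $O_h$ to each $(t,z)$ with $t_h=1$ and $z\in Z$.

Only grid edges are labelled. The graph is acyclic, since edges between nonterminal vertices increase $(\sum_ht_h,\sum_ez_e)$ lexicographically.

Put $\Lambda=L^{k-1}N^m$, $\kappa_1=1/L$ and $\kappa_2=\Lambda$. Let $\Phi_e(x)$ stand for $C_e(x)$ or for $xc_e(x)$, according to the assertion being proved. In both cases $\Phi_e$ is convex and nondecreasing, with $\Phi_e(0)=0$. An edge with label $e$ and load $u$ contributes $\Phi_e(\Lambda u)/(\Lambda L)$ to the objective of $G$.

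*Upper bound.* Let $f$ be a flow of the game, with load $x$. For each $s\in S_h$, fix a monotone lattice path from $0$ to $s$. Each of the $\Lambda$ entry edges from $O_h$, leading to some $(t,z)$, starts a route defined as follows. In every station the route follows the translate of the lattice path from $z$ to $z+s$, and then takes the $h$-transfer indexed by $(s,z)$. Send $f_{h,s}/\Lambda$ along each of these routes.

The lattice path has $s_e$ steps in direction $e$. Each step can be translated onto a given grid edge in at most one way. So an edge labelled $e$ lies on at most $s_e$ of the routes for $(h,s)$, and its load satisfies $u\le x_e/\Lambda$. Moreover, the loads of all edges labelled $e$ add up to $Lx_e$.

If $x_e>0$, convexity gives $\Phi_e(\Lambda u)\le\Lambda u\,\Phi_e(x_e)/x_e$. Summing, the edges labelled $e$ contribute at most $\Phi_e(x_e)$. This also holds when $x_e=0$, and the upper bound follows.

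*Lower bound.* Consider any path from $O_h$ to $D_h$, and let $n_e$ count its edges labelled $e$. The path contains exactly $L$ $h$-transfers, with strategies $s^1,\dots,s^L$, and possibly some transfers of other commodities. A grid edge raises the position by a unit vector, and a transfer lowers it by a strategy. The initial position lies in $Z$, and so does the position indexing the last transfer. Therefore

$$n_e\ge\sum_{i=1}^Ls^i_e-N\qquad\text{for all }e.$$

For each $e$, mark $N$ indices $i$ with $s_e^i\ge1$, or all such indices if there are fewer than $N$. At least $L-mN$ indices remain unmarked, and the sum of their strategies is at most $n$ in every coordinate. Hence $n\ge(L-mN)y$ for some $y\in\operatorname{conv}S_h$.

Now take any flow in $G$ with demand $\mu$, and let $U_e$ be the total load on the edges labelled $e$. Summing over paths gives $U\ge(L-mN)x$ for some $x\in X_\mu$. There are at most $L^k(N+\Delta)^m=\gamma\Lambda L$ edges labelled $e$. We pad their loads with zeros and apply Jensen's inequality. These edges then contribute at least

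$$\gamma\,\Phi_e\!\left(\frac{U_e}{\gamma L}\right)\ge\Phi_e((1-\varepsilon)x_e).$$

Since $(1-\varepsilon)x\in X_{(1-\varepsilon)\mu}$, the lower bound follows. $\square$

**Corollary 3.2.** *Consider a rational game in which the functions $xc_e(x)$ are convex.*

(a) *As $\varepsilon\to0$, the equilibrium costs $\lambda_h$, the optimal social cost and the PoA of $G$ converge to those of the game, locally uniformly on $(0,\infty)^k$.*

(b) *If the costs are polynomials of degree at most $d$ with nonnegative coefficients and $\varepsilon\le1/2$, then $\mathrm{PoA}_G(\mu)=(1+O_d(\sqrt\varepsilon))\,\mathrm{PoA}(\mu)$ uniformly over all $\mu\in(0,\infty)^k$.*

(c) *Along any ray $(d_1\mu,\dots,d_k\mu)$ with $d_h>0$, the same approximations of $\mathrm{SC}^*$, $\widetilde V$ and $\mathrm{PoA}$ are achieved with a single OD pair.*

*Proof.* Part (a) follows from (3.1) and (C).

For (b), let $t>1$. The subgradient inequality and rescaling of loads show that, in both games,

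$$(t-1)\,\mathrm{SC}^*(\mu)\le V(t\mu)-V(\mu)\le(t-1)\,t^d\,\mathrm{SC}^*(\mu).\tag{3.2}$$

Rescaling also gives $V(t\mu)\le t^{d+1}V(\mu)$, and likewise for $\widetilde V$. So (3.1) implies

$$(1-\varepsilon)^{d+1}V\le V_G\le V,\qquad(1-\varepsilon)^{d+1}\widetilde V\le\widetilde V_G\le\widetilde V.$$

Since $V\le\mathrm{SC}^*$, the middle terms of (3.2) for the two games differ by at most $(d+1)\varepsilon t^{d+1}\mathrm{SC}^*(\mu)$. Taking $t=1+\sqrt\varepsilon$ gives $\mathrm{SC}^*_G=(1+O_d(\sqrt\varepsilon))\,\mathrm{SC}^*$, and (b) follows.

For (c), choose rational $d_h'\in[(1-\varepsilon)d_h,d_h]$, and apply the theorem to the one-commodity game with shares $d'_h$. The functions $V$ and $\widetilde V$ are nondecreasing in each demand. Hence (3.1) holds along the original ray with $(1-\varepsilon)^2$ in place of $1-\varepsilon$, and the same arguments apply. $\square$

**Remark 3.3.** For $0/1$ strategies and $m\ge2$, the graph has $(m/\varepsilon)^{O(m+k)}$ edges when $\varepsilon\le1/2$. An exponential dependence on $m$ is unavoidable, even for $k=1$. Indeed, with costs equal to $0$ on a set $A$ of resources and to $1$ elsewhere, (3.1) reveals whether $A$ contains a strategy. So the labelled graph distinguishes all nonempty families of $\lfloor m/2\rfloor$-subsets, of which there are $2^{2^{\Omega(m)}}$. There are only $(nm)^{O(n)}$ labelled graphs with at most $n$ edges.

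## 4. Networks with polynomial cost functions

Fix a finite nonempty set $J\subset\{0,1,2,\dots\}$. A *$J$-cost* has the form $\sum_{j\in J}a_jx^j$ with $a_j\ge0$, where $x^0=1$. Let $\mathcal K$ be the family of nonempty closed convex subsets of $\mathbb R_+^J\setminus\{0\}$, closedness being understood in $\mathbb R^J$. For $K\in\mathcal K$ and $\mu>0$, define

$$V_K(\mu)=\min_{y\in K}\sum_{j\in J}\frac{(\mu y_j)^{j+1}}{j+1},\qquad\widetilde V_K(\mu)=\min_{y\in K}\sum_{j\in J}(\mu y_j)^{j+1},\qquad\mathrm{PoA}_K(\mu)=\frac{\mu V_K'(\mu)}{\widetilde V_K(\mu)}.$$

Both minima are attained, positive and convex in $\mu$. A minimizer $y$ for $V_K(\mu)$ provides a smooth majorant touching $V_K$ at $\mu$. So $V_K$ is differentiable, and

$$\mu V_K'(\mu)=\sum_j(\mu y_j)^{j+1}.\tag{4.1}$$

**Theorem 4.1.** *For a function $\pi:(0,\infty)\to\mathbb R$, the following are equivalent.*

(a) *$\pi$ is a pointwise limit of PoA curves of one-commodity congestion games with $J$-costs.*

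(b) *$\pi$ is a locally uniform limit of PoA curves of acyclic networks with $J$-costs.*

(c) *$\pi=\mathrm{PoA}_K$ for some $K\in\mathcal K$.*

*Proof.* Clearly (b) implies (a).

(a)⇒(c). Given a game with costs $\sum_ja_{e,j}x^j$, let $K$ be the set of $y\in\mathbb R_+^J$ for which some $x\in X_1$ satisfies

$$y_j\ge\Big(\sum_ea_{e,j}x_e^{j+1}\Big)^{1/(j+1)}\qquad\text{for all }j\in J.$$

The right-hand sides are convex in $x$, and $X_1$ is compact and convex, so $K$ is closed and convex. We have $V=V_K$ and $\widetilde V=\widetilde V_K$, and in particular $K\in\mathcal K$.

Now take a sequence of games, with sets $K_n$. Multiplying costs by constants, we may assume $V_{K_n}(1)=1$. All the $K_n$ then meet a fixed bounded set. By compactness for set convergence (Rockafellar and Wets, 1998, Chapter 4), a subsequence converges to a nonempty closed convex set $K$. This means that every point of $K$ is a limit of points of $K_n$, and every cluster point of a sequence $y^n\in K_n$ lies in $K$.

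The objectives are continuous and coercive on $\mathbb R_+^J$, so $V_{K_n}\to V_K$ and $\widetilde V_{K_n}\to\widetilde V_K$ pointwise. As $V_K(1)=1$, we have $K\in\mathcal K$. By (C), $\mathrm{PoA}_{K_n}\to\mathrm{PoA}_K$ along the subsequence.

(c)⇒(b). The rational points of $K+\mathbb R_+^J$ are dense in that set. Enumerate them. Let $\Gamma_n$ be the game whose resources are the $j\in J$, with costs $x^j$, and whose strategies are the first $n$ points. Its value functions satisfy $V_n\downarrow V_K$ and $\widetilde V_n\downarrow\widetilde V_K$.

For $n\ge2$, apply Theorem 3.1 to $\Gamma_n$ with $\varepsilon=1/n$. The resulting network $G_n$ has $J$-costs, and

$$V_K((1-1/n)\mu)\le V_{G_n}(\mu)\le V_n(\mu).$$

The same holds for the optimal costs. Both value functions therefore converge pointwise, and (C) gives (b). $\square$

The worst-case PoA over a class of networks concerns a single demand. The next result describes any finite number of demands at once.

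**Corollary 4.2.** *Fix $\mu_1,\dots,\mu_n>0$. A vector $(\pi_1,\dots,\pi_n)$ is a limit of vectors $(\mathrm{PoA}(\mu_i))_i$ of networks with $J$-costs if and only if there are nonzero points $y^1,\dots,y^n,z^1,\dots,z^n\in\mathbb R_+^J$ such that, for every $i$ and every $w$ among these $2n$ points,*

$$\sum_j(\mu_iy^i_j)^j(w_j-y^i_j)\ge0,\qquad\sum_j(j+1)(\mu_iz^i_j)^j(w_j-z^i_j)\ge0,$$

$$\sum_j(\mu_iy_j^i)^{j+1}=\pi_i\sum_j(\mu_iz_j^i)^{j+1}.$$

*In particular, the set of such vectors is semialgebraic.*

*Proof.* The compactness argument above shows that a limit vector equals $(\mathrm{PoA}_K(\mu_i))_i$ for some $K\in\mathcal K$. Take minimizers $y^i$ and $z^i$ for $V_K(\mu_i)$ and $\widetilde V_K(\mu_i)$. The inequalities are their optimality conditions, and the equation follows from (4.1).

Conversely, let $K$ be the convex hull of a solution. The inequalities show that $y^i$ and $z^i$ are minimizers, so $\pi_i=\mathrm{PoA}_K(\mu_i)$, and Theorem 4.1 applies. The last assertion follows from the Tarski–Seidenberg theorem, by which projections of semialgebraic sets are semialgebraic. $\square$

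For BPR costs the convex set can be eliminated.

**Corollary 4.3.** *Let $d\ge1$ be an integer and $\sigma=(d+1)^{1/d}$. The pointwise limits of PoA curves of networks with costs $b_e+a_ex^d$ are exactly the functions*

$$\mu\mapsto\frac{\sigma\mu V'(\mu)}{V(\sigma\mu)},$$

*where $V:(0,\infty)\to(0,\infty)$ is convex and $V(\mu)/\mu$ is a concave function of $\mu^d$. Every such $V$ is differentiable.*

*Proof.* Take $J=\{0,d\}$. As in (2.2), $\widetilde V_K(\mu)=V_K(\sigma\mu)/\sigma$. So it suffices to show that the functions $V$ in the statement are exactly the $V_K$. Each $V_K$ qualifies, because $V_K(\mu)/\mu$ is a minimum of affine functions of $\mu^d$.

Conversely, given $V$, let

$$K=\Big\{y\in\mathbb R_+^{J}:\ \mu y_0+\frac{(\mu y_d)^{d+1}}{d+1}\ge V(\mu)\text{ for all }\mu>0\Big\}.$$

This set is closed and avoids $0$. A positive concave function on $(0,\infty)$ has at every point a supporting line with nonnegative slope and intercept. Applying this to $V(\mu)/\mu$ as a function of $\mu^d$ shows that $K\ne\emptyset$ and $V=V_K$.

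It remains to prove that $K$ is convex. For $y_d>0$, the substitution $u=\mu y_d$ turns the defining condition into

$$y_0\ge\sup_{u>0}\Big[\frac{y_d}{u}\,V\Big(\frac u{y_d}\Big)-\frac{y_du^d}{d+1}\Big].$$

The bracket is convex in $y_d$, since its first term is a perspective of the convex function $V$. So $K\cap\{y_d>0\}$ is convex, and $K$ is its closure. $\square$

## 5. Networks with affine cost functions

We now take $c_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$, and ask for exact realization.

### 5.1. Equilibrium costs

Let $\lambda:\mathbb R_+\to\mathbb R_+$ be continuous and piecewise affine, with finitely many pieces. A *piece* is a maximal interval on which $\lambda$ is affine. Put

$$V(\mu)=\int_0^\mu\lambda,\qquad E(\mu)=\mu\lambda(\mu)-V(\mu).$$

On a piece where $\lambda=\alpha+\beta\mu$, there is a constant $g$ such that

$$E(\mu)=\frac{\beta\mu^2}{2}+g,\qquad\frac{V(\mu)}{\mu}=\alpha+\frac{\beta\mu}{2}-\frac g\mu.\tag{5.1}$$

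We call $\lambda$ *admissible* if $\beta\ge0$ and $g\ge0$ on every piece. Equivalently, $\lambda$ is nondecreasing and $V(\mu)/\mu$ is concave. Admissible functions are easy to generate: at each breakpoint $p$, the next slope may be any number in $[0,2E(p)/p^2]$.

For admissible $\lambda$, the function $E$ is nondecreasing and $E/\mu^2$ is nonincreasing. Hence $E>0$ on $(0,\infty)$ unless $\lambda$ is constant.

A piece is a *plateau* if $\beta=0$, and it is *proportional* if $g=0$. The first piece is always proportional. A bounded plateau $[p,q]$ of an admissible function thus has $p>0$. We call it *rational* if $q/p\in\mathbb Q$, and *locked* if both neighboring pieces are proportional.

**Theorem 5.1.** *For a function $\lambda:\mathbb R_+\to\mathbb R_+$, the following are equivalent.*

(a) *$\lambda$ is the equilibrium cost of a rational one-commodity congestion game with affine costs.*

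(b) *$\lambda$ is the equilibrium cost of an acyclic network with affine costs.*

(c) *$\lambda$ is admissible and all its locked plateaus are rational.*

Networks with cycles are covered by (a), and (b) trivially implies (a). For networks, the necessity of admissibility is a restatement of Propositions 4.2 and 4.3 of Cominetti et al. (2024a), whose coefficient $\gamma_k$ equals $-g/2$.

*Proof that (a) implies (c).* Suppose that equilibria at two demands have the same set of cheapest strategies. Their convex combinations are then equilibria, so $\lambda$ is affine between these demands. There are finitely many such sets, so $\lambda$ is piecewise affine. It is admissible because $V$ is convex and

$$\frac{V(\mu)}\mu=\min_{y\in X_1}\sum_e\Big(b_ey_e+\frac{\mu a_ey_e^2}{2}\Big)$$

is concave. Note also that $2E(\mu)=\sum_ea_ex_e^2$ for any equilibrium load $x$ at $\mu$.

Let $[p,q]$ be a locked plateau, and let $f$ be an equilibrium at $p$, with load $x$. On the proportional piece containing $p$, we have $V(\mu)=\alpha\mu+\beta\mu^2/2$. Thus $\sum_ea_ex_e^2=\beta p^2$ and $\sum_eb_ex_e=\alpha p$. It follows that $(\mu/p)f$ attains $V(\mu)$, and so is an equilibrium, throughout that piece. Every strategy $s$ used by $f$ then has cost $\alpha+\beta\mu$ under this flow. Comparing slopes in $\mu$ gives

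$$\sum_es_ea_ex_e=\beta p=\frac{2E(p)}p.$$

Let $\varphi:\mathbb R\to\mathbb R$ be any $\mathbb Q$-linear map. Since the $s_e$ are rational,

$$\sum_e\varphi(x_e)\,a_ex_e=\sum_s\varphi(f_s)\sum_es_ea_ex_e=2E(p)\,\frac{\varphi(p)}{p}.\tag{5.2}$$

The same identity holds at $q$ for an equilibrium load $x'$. By (2.1),

$$\sum_ea_e(x_e-x_e')^2\le(\lambda(p)-\lambda(q))(p-q)=0.$$

So $x_e=x'_e$ whenever $a_e>0$. The left side of (5.2) is therefore the same at $p$ and at $q$, and $E(p)=E(q)>0$. Hence $\varphi(p)/p=\varphi(q)/q$ for every $\varphi$. If $q/p$ were irrational, we could choose $\varphi(p)=0$ and $\varphi(q)=1$, a contradiction. $\square$

### 5.2. Construction of the networks

Call a function *realizable* if it satisfies (b). Sums of realizable functions are realizable, by connection in series. If $c$ is realizable, so is $\mu\mapsto\kappa_1c(\kappa_2\mu)$ for $\kappa_1,\kappa_2>0$. Moreover, an edge with a realizable cost $c$ can be replaced by a network realizing $c$. This leaves $V$ unchanged, as one sees by minimizing first inside the inserted network.

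The key step is an exact counterpart of Theorem 3.1 for games with two strategies.

**Lemma 5.2.** *Let $c$ be realizable, let $R>1$ be rational, and let $\kappa,B\ge0$. Consider the game with two strategies whose costs, under flows $f_1,f_2$, are*

$$\psi_1=R\,c(y)+\kappa f_1,\qquad\psi_2=c(y)+B,\qquad\text{where }y=Rf_1+f_2.$$

*Its equilibrium cost is realizable.*

*Proof.* Write $R=r_1/r_2$ with positive integers $r_1>r_2$, and put $\delta=r_1-r_2$. Take $r_1r_2$ disjoint edges $u_j\to v_j$, for $0\le j<r_1r_2$. We call them *cells*, and each has cost $c(r_1x)/r_2$. Add two families of routes from $O$ to $D$.

- For $0\le j<r_2$, a route of type 1 visits the $r_1$ cells $j,\ j+r_2,\ \dots,\ j+(r_1-1)r_2$.
- For $0\le j<r_1$, a route of type 2 visits the $r_2$ cells $j,\ j+r_1,\ \dots,\ j+(r_2-1)r_1$.

Each route has its own *connectors*. These edges join $O$ to its first cell, each cell to the next, and its last cell to $D$. The graph is acyclic, and each cell lies on exactly one route of each type.

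Define integer heights $P_1,P_2$ on the vertices by

$$P_1(u_j)=\lfloor j/r_2\rfloor,\qquad P_2(u_j)=\lfloor j/r_1\rfloor,\qquad P_i(v_j)=P_i(u_j)+1,$$

and by $P_i(O)=0$, $P_i(D)=r_i$. Write $\Delta P_i$ for the increment along an edge. Since $r_1>r_2$, the definitions give

- $\Delta P_1=0$ and $\Delta P_2\le0$ on connectors of type 1;
- $\Delta P_2=0$ and $\Delta P_1\ge0$ on connectors of type 2.

Over the connectors of one route, $-\Delta P_2$ adds up to $\delta$ for type 1, and $\Delta P_1$ adds up to $\delta$ for type 2. Give a type 1 connector the cost $(-\Delta P_2)\,\kappa r_2x/\delta$. Give a type 2 connector the constant cost $\Delta P_1\,B/\delta$.

Let $(f_1,f_2)$ be an equilibrium of the game. Send $f_1/r_2$ along each route of type 1, and $f_2/r_1$ along each route of type 2. Every cell has load $y/r_1$ and cost $z:=c(y)/r_2$. Routes of type $i$ then cost $\psi_i$.

To see that no other path is cheaper, put

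$$\omega=\min\{z+\kappa f_1/\delta,\ B/\delta\},\qquad T=P_2\,z+(P_1-P_2)\,\omega.$$

The increment of the potential $T$ is

- $z$ along a cell;
- $(-\Delta P_2)(\omega-z)\le(-\Delta P_2)\,\kappa f_1/\delta$ along a type 1 connector;
- $\Delta P_1\,\omega\le\Delta P_1\,B/\delta$ along a type 2 connector.

In each case it is at most the cost of the edge. So every path costs at least

$$T(D)=r_2z+\delta\omega=\min\{\psi_1,\psi_2\}.$$

The flow is therefore an equilibrium, with the required cost. Finally, replace each cell by a network realizing its cost. $\square$

**Lemma 5.3.** *An admissible function whose bounded plateaus are all rational is realizable.*

*Proof.* We use induction on the number of pieces. A function with one piece is realized by one edge. Otherwise, subtract the constant $\lambda(0)$, which does not change $E$. Then $\lambda=\beta_0\mu$ on a first piece $[0,p]$. The second piece has a slope $\beta<\beta_0$, by the continuity of $E$ and admissibility.

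If there are only two pieces, use two parallel edges with costs $\beta_0x$ and $\beta_0p+\frac{\beta\beta_0}{\beta_0-\beta}\,x$. Otherwise let $[p,q]$ be the second piece, and put

$$\beta_1=\frac{2E(q)}{q^2}=\frac{\beta_0p^2+\beta(q^2-p^2)}{q^2},\qquad B=\lambda(q)-\beta_1q.$$

Since $\lambda(q)=\beta_0p+\beta(q-p)$, direct computation gives

$$B=\frac{(\beta_0-\beta)\,p\,(q-p)}{q}>0,\qquad\beta_1q^2-p\lambda(q)=\beta q(q-p).\tag{5.3}$$

*The inner function.* Define $c(\mu)=\beta_1\mu$ for $\mu\le q$, and $c(\mu)=\lambda(\mu)-B$ for $\mu\ge q$. The functions $E$ associated with $c$ and with $\lambda$ agree at $q$ and have the same derivative afterwards. So $c$ is admissible. It has fewer pieces than $\lambda$, and its plateaus are plateaus of $\lambda$. By induction, $c$ is realizable.

*The parameters.* By (5.3),

$$1<\frac{\lambda(q)}{\beta_1q}\le\frac qp,$$

with equality only if $\beta=0$. In that case $q/p$ is rational by hypothesis. So in all cases there is a rational $R$ with $\lambda(q)/(\beta_1q)\le R\le q/p$. Put

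$$\theta=\frac{B}{(R-1)\beta_1q}\in(0,1],\qquad\kappa=\frac Bp\Big(1-\frac{Rp}{q}\Big)\ge0.$$

Apply Lemma 5.2 to $\theta c$, $R$, $\kappa$ and $B$. Connect the resulting network in series with one realizing $(1-\theta)c$. We claim that the equilibrium cost is $\lambda$.

*Verification.* Let

$$f_1(\mu)=\begin{cases}\mu,&\mu\le p,\\ p(q-\mu)/(q-p),&p\le\mu\le q,\\0,&\mu\ge q,\end{cases}\qquad f_2(\mu)=\mu-f_1(\mu).$$

Then $y=Rf_1+f_2$ is affine on $[0,p]$ and on $[p,q]$, with values $0,Rp,q$ at $0,p,q$. Thus $y\le q$ on $[0,q]$. It follows that $\psi_1$ and $\psi_2$ are affine on each of these two intervals. Their difference is

$$\psi_1-\psi_2=B\Big(\frac{c(y)}{\beta_1q}-1\Big)+\kappa f_1.$$

It equals $-B$ at $0$, vanishes at $p$ and at $q$, and is nonnegative beyond $q$. So $(f_1,f_2)$ is an equilibrium at every demand.

The total equilibrium cost is $(1-\theta)c(\mu)+\min\{\psi_1,\psi_2\}$. It vanishes at $0$ and is affine on $[0,p]$ and on $[p,q]$. For $\mu\ge q$ it equals $c(\mu)+B=\lambda(\mu)$. At $p$ it equals

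$$(1-\theta)\beta_1p+\theta\beta_1Rp+B=\frac pq\,\lambda(q)+B=\beta_0p,$$

where the last step uses (5.3). Hence it coincides with $\lambda$ everywhere. $\square$

It remains to handle irrational plateaus that are not locked. We split each of them into two rational plateaus placed in parallel.

*Proof that (c) implies (b) in Theorem 5.1.* We use induction on the number of irrational bounded plateaus. If there are none, Lemma 5.3 applies. Otherwise we may assume $\lambda(0)=0$. Let $I$ be the range of $\lambda$.

*Step 1: conjugates.* Define $F$ on $I$ by $F(\lambda(\mu))=E(\mu)$. This is the Fenchel conjugate of $V$. A piece with $\beta>0$ corresponds to an arc

$$F(\ell)=\frac{(\ell-\alpha)^2}{2\beta}+g,\qquad\text{on which}\quad F'(\lambda(\mu))=\mu.$$

A bounded plateau $[p,q]$ corresponds to a kink of $F$ with one-sided derivatives $p$ and $q$.

Let $\mathcal F$ be the class of continuous convex functions on $I$ with $F(0)=F'(0)=0$ that consist of finitely many arcs, each given by a polynomial of degree exactly two that is nonnegative on $\mathbb R$. The map $\lambda\mapsto F$ is a bijection onto $\mathcal F$ from the admissible functions with $\lambda(0)=0$ and range $I$. One recovers $\lambda$ by inverting the subdifferential of $F$, with $F=+\infty$ to the right of $I$.

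In a parallel connection, the demands carried at a common cost level add up. So the functions $F$ add up. It therefore suffices to write $F$ as a sum of two members of $\mathcal F$ that satisfy (c) and have fewer kinks with an irrational ratio of slopes.

*Step 2: the first summand.* Let $\ell_0$ be a kink whose slopes $p<q$ have an irrational ratio. By (c), one of the adjacent arcs is given by

$$Q(\ell)=\frac{(\ell-\alpha)^2}{2\beta}+g\qquad\text{with }g>0.$$

For $\ell_1$ in the interior of this arc and close to $\ell_0$, let

$$H(\ell)=\frac{\big(Q(\ell_1)+\frac12Q'(\ell_1)(\ell-\ell_1)\big)^2}{Q(\ell_1)}.$$

This is a nonnegative polynomial of degree two, tangent to $Q$ at $\ell_1$. Define a continuous function $F_1$ by

- $F_1=H$ between $\ell_0$ and $\ell_1$;
- $F_1=F$ beyond $\ell_1$, that is, on the side away from $\ell_0$;
- $F_1=\dfrac{H(\ell_0)}{F(\ell_0)}\,F$ on the other side of $\ell_0$.

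It has no kink at $\ell_1$. A computation gives

$$\frac{H(\ell_0)}{H'(\ell_0)}=\frac{\ell_0-\alpha}{2}+\frac{\beta g}{\ell_1-\alpha}.$$

Since $\beta g>0$, this is continuous and strictly monotone in $\ell_1$, and it tends to $Q(\ell_0)/Q'(\ell_0)$ as $\ell_1\to\ell_0$. On the other side of $\ell_0$, the functions $F_1$ and $F$ have the same logarithmic derivative.

Let $p_1,q_1$ be the left and right slopes of $F_1$ at $\ell_0$. By the above, $q_1/p_1$ is continuous and strictly monotone in $\ell_1$, with limit $q/p$. Fix $\ell_1$ so that $p_1>0$ and $q_1/p_1$ is rational and greater than $1$. Then $F_1\in\mathcal F$.

*Step 3: the second summand.* Let $F_2=F-wF_1$ for small $w>0$. Since $\beta,g>0$, the polynomial $Q-wH$ has degree two and is positive on $\mathbb R$. On each side of the interval between $\ell_0$ and $\ell_1$, the function $F_2$ is a positive multiple of $F$. It has no kink at $\ell_1$. Its ratio of slopes at $\ell_0$ is

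$$\frac{q-wq_1}{p-wp_1}.$$

This is continuous and strictly monotone in $w$, because $q_1/p_1\ne q/p$, and it tends to $q/p$ as $w\to0$. Choose a small $w$ that makes it rational and greater than $1$. Then $F_2\in\mathcal F$.

Now $F=wF_1+F_2$, and both summands have a rational ratio of slopes at $\ell_0$. They have no new kinks. Near every other kink they are positive multiples of $F$, which preserves both the ratio of slopes and the positivity of $g$ on adjacent arcs. So they satisfy (c) and have one irrational plateau fewer. $\square$

### 5.3. Behavior of the price of anarchy

Combining Theorem 5.1 with (2.2) gives the complete list of PoA curves.

**Theorem 5.4.** *The PoA curves of networks with affine costs are exactly the functions*

$$\mathrm{PoA}(\mu)=\frac{2\mu\lambda(\mu)}{\int_0^{2\mu}\lambda},$$

*where $\lambda\not\equiv0$ is admissible and has only rational locked plateaus.*

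*Moreover, consider a rational affine congestion game whose demands are $\mu_h=d_h\mu$ with rational $d_h$. Some acyclic network with affine costs has the same equilibrium social cost, optimal social cost and PoA at every $\mu>0$.*

Let $W=V/\mu$, and regard the constant $g$ of (5.1) as a step function of the demand. The function $W$ is $C^1$, with $W''=-2g/\mu^3$ on each piece. Taylor's formula gives

$$\mathrm{SC}^*(\mu)-\widetilde V(\mu)=\mu\big[W(\mu)+\mu W'(\mu)-W(2\mu)\big]=2\int_1^2\frac{2-u}{u^3}\,g(\mu u)\,du.\tag{5.4}$$

Cominetti et al. (2024a) exhibited networks whose PoA returns to $1$ at intermediate demands. We can now determine all such patterns.

**Corollary 5.5.** *A set equals $\{\mu>0:\mathrm{PoA}(\mu)=1\}$ for some affine network if and only if it has the form*

$$(0,v_0]\cup[u_1,v_1]\cup\dots\cup[u_n,v_n],\qquad n\ge0,\quad v_0>0,\quad2v_{i-1}<u_i\le v_i,$$

*where the last interval may be unbounded.*

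*Proof.* Two proportional pieces cannot be adjacent, since the continuity of $E$ would force equal slopes. So (5.4) shows that $\mathrm{PoA}(\mu)=1$ if and only if $[\mu,2\mu]$ lies in one proportional piece. The first piece is proportional, and necessity follows.

Conversely, define a continuous function $E$ from left to right. Let $E=\mu^2/2$ on $[0,2v_0]$, and let $E$ be a multiple of $\mu^2$ on each $[u_i,2v_i]$. On each remaining interval, with left endpoint $p$, let

$$E(\mu)=\tfrac12E(p)\,(1+\mu^2/p^2).$$

Then $\lambda(\mu)=\int_0^\mu E'(t)\,dt/t$ is admissible, has no plateau, and has exactly the prescribed proportional pieces. Theorem 5.1 applies. $\square$

## 6. Examples and counterexamples

The first example shows that Theorem 5.4 fails for irrational demand shares. In particular, the error in Corollary 3.2(c) cannot be removed in general.

**Example 6.1.** The function $\lambda_M$ of (1.1) is admissible and has the locked plateau $[1,M]$. It is therefore realizable exactly when $M$ is rational. Up to a constant factor, the case $M=2$ is the Wheatstone network. There, the edges $Ov_1$ and $v_2D$ have cost $x$, the edges $Ov_2$ and $v_1D$ have cost $1$, and $v_1v_2$ has cost $0$.

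Keep the demand $\mu$ from $O$ to $D$ in this network. Add demands $\xi\mu$ from $O$ to $v_1$ and from $v_2$ to $D$, with $\xi>0$ irrational. The common equilibrium load $y$ of the two variable edges is $(1+\xi)\mu$ up to $p=1/(1+\xi)$. It equals $1$ from there up to $q=2/(1+2\xi)$, and it equals $(\frac12+\xi)\mu$ afterwards. Since $E=y^2$, the aggregate cost $\lambda=\mathrm{SC}^*/\mu$ has the locked plateau $[p,q]$. The ratio $q/p$ is irrational and less than $2$.

Suppose that an affine network, with functions $\hat\lambda$ and $\hat V$, had the same PoA curve. Its PoA would be $1$ on $(0,p/2]$. By (5.4), $\hat\lambda=\alpha+\beta\mu$ on $[0,p]$. By (2.2),

$$\hat V(2\mu)=V(2\mu)\,\frac{\alpha+\beta\mu}{\lambda(\mu)}\qquad(0<\mu\le p),$$

where $\lambda$ is linear on $[0,p]$. On the plateau, $V$ is affine with a nonzero constant term, while $\hat V$ is piecewise polynomial. This forces $\alpha=0$. So $\hat V$ is a multiple of $V$ on $[0,2p]$ and has the same locked plateau, contrary to Theorem 5.1.

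Parallel links determine the worst-case PoA at one demand. At two demands, even series-parallel networks are insufficient.

**Example 6.2.** In a series-parallel network with affine costs, $\lambda$ is concave. Indeed, a series connection gives $\lambda_1+\lambda_2$, and a parallel connection gives

$$\lambda(\mu)=\max_{\mu_1+\mu_2=\mu}\min\{\lambda_1(\mu_1),\lambda_2(\mu_2)\}.$$

Both operations preserve concavity. As $E$ is continuous, $g$ is then nondecreasing. By (5.4), so is $\mathrm{SC}^*-\widetilde V$. Together with $\widetilde V(2\mu)\le4\widetilde V(\mu)$, this yields

$$\mathrm{PoA}(2\mu)-1\ge\tfrac14\,\big(\mathrm{PoA}(\mu)-1\big).$$

The Wheatstone network has $\mathrm{PoA}(1)=4/3$ and $\mathrm{PoA}(2)=1$. Its curve is therefore not a limit of series-parallel curves.

Finally, without a bound on the degree, no constraint on the shape survives approximation.

**Proposition 6.3.** *Let $0<a<b$. Every continuous function $\pi:[a,b]\to[1,\infty)$ is a uniform limit of PoA curves of series-parallel networks with monomial costs.*

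*Proof.* By approximation, assume that $\pi$ is $C^1$ and greater than $1$ on $[0,b]$. For every large integer $d$, the function $\ell(\mu)=(\pi(\mu)-1)\mu^d$ is increasing on $[0,b]$.

Two parallel edges with costs $(x/t)^n$ and $1$ have equilibrium cost $\min\{(\mu/t)^n,1\}$. As $n\to\infty$, their optimal social cost tends to $\max\{\mu-t,0\}$, uniformly on $[a,b]$ by (C).

Take a partition $0=t_0<\dots<t_N=b$. Connect in series the pairs with $t=t_i$ for $i\ge1$, multiplying the costs of the $i$th pair by $\ell(t_i)-\ell(t_{i-1})$. For a fine partition and then large $n$, the equilibrium cost is uniformly close to $\ell(\mu)$ on $[a,b]$. The optimal social cost is uniformly close to $\int_0^\mu\ell$.

Add one more edge in series, with cost $x^d$. The PoA is then uniformly close to

$$\frac{\pi(\mu)\,\mu^{d+1}}{\mu^{d+1}+\int_0^\mu\ell}.$$

Since $0\le\int_0^\mu\ell\le(\max\pi)\,\mu^{d+1}/(d+1)$, this tends uniformly to $\pi$ as $d\to\infty$. $\square$

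## 7. List of symbols

| Symbol | Meaning |
|---|---|
| $c_e$, $C_e$ | cost of resource $e$ and its primitive |
| $S_h$, $X_\mu$ | strategies of commodity $h$; feasible loads |
| $\mu$, $\lambda$ | demand; equilibrium cost |
| $V$, $\widetilde V$ | minimum of the Beckmann potential; optimal social cost |
| $\mathrm{SC}^*$ | equilibrium social cost |
| $J$, $K$ | set of exponents; convex set parametrizing a limit curve |
| $E$, $g$ | $\mu\lambda-V$; its constant term on a piece |
| $F$ | Fenchel conjugate of $V$ |
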